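\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Pp}{\mathbb P}
\newcommand{\Ee}{\mathbb E}
\newcommand{\G}{\Gamma}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\acts}{\curvearrowright}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title{Short proofs of strong indistinguishability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martineau proved that, over a strongly ergodic action, the infinite clusters of a percolation are strongly indistinguishable exactly when the cluster relation is strongly ergodic on its infinite locus. Using the theorems of Lyons--Schramm and Chifan--Ioana, he deduced strong indistinguishability for Bernoulli percolation. We give a short proof of the equivalence. We then prove the Bernoulli case from first principles, on every Cayley graph, by applying the Burton--Keane count of trifurcations to Fourier coefficients. Neither of the two theorems above is used. We also shorten the proof that classic and strong indistinguishability differ.
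\end{abstract}

\section*{Introduction}

A measured equivalence relation is \emph{ergodic} if its invariant sets are trivial, and \emph{strongly ergodic} if even its asymptotically invariant sequences of sets are trivial. Percolation on a Cayley graph supplies a natural relation on which to test these notions: two configurations are equivalent when they differ by a move of the origin inside its cluster.

On the percolation side, Lyons and Schramm \cite{ls} proved that no invariant property tells two infinite Bernoulli clusters apart. Gaboriau and Lyons \cite{gl} identified this \emph{indistinguishability} with ergodicity of the cluster relation on its infinite locus. Martineau \cite{m} then introduced \emph{strong indistinguishability}, in which the properties are only asymptotically constant on clusters. His main theorem identifies it with strong ergodicity, and its main consequence is that Bernoulli clusters are strongly indistinguishable.

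That consequence rests on three substantial results: the Lyons--Schramm Theorem, the non-hyperfiniteness of relations whose classes have infinitely many ends \cite{gcost}, and a theorem of Chifan and Ioana \cite{ci} proved with von Neumann algebras. Cs\'oka, Mester and Pete \cite{cmp} have since found a probabilistic way from classic to strong indistinguishability for non-hyperfinite factor of i.i.d.\ clusters. It requires a property of the graph, which they establish for free groups by entropy inequalities; they report that Fr\k{a}czyk has extended it to exact groups. El Alami, Pete and Tim\'ar \cite{ept} have given another proof of classic indistinguishability.

In this note, we reprove the three results of \cite{m} with their original hypotheses. The equivalence is Theorem~\ref{equiv}. Its proof extends a property from the infinite locus to the whole space by reading it at the first vertex that lies in an infinite cluster. This replaces the saturation and diagonal argument of \cite{m}. The Bernoulli case is Theorem~\ref{bernoulli}, and the example separating the two notions is Theorem~\ref{example}.

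The main simplification concerns the Bernoulli case. Write the configuration as the union of a slightly smaller percolation $\xi$ and an independent sprinkling. Given $\xi$, the Fourier expansion in the sprinkling turns the variance of a property into a mass transport. If the property is nearly constant on clusters, this transport changes little along the edges of $\xi$, so it has little mass at the trifurcations of $\xi$. There, the property is thus nearly determined by $\xi$. Since the sprinkling may join any two trifurcations, they must agree. Finally, every infinite cluster contains one of them.

Most ingredients are classical, and we prove them to show that nothing difficult is hidden there. The count of trifurcations is due to Burton and Keane \cite{bk}, its use with mass transport follows \cite{blps1,blps2}, and Lemma~\ref{hp} is the argument of H\"aggstr\"om and Peres \cite{hp}. Comparing the Fourier basis of a Bernoulli shift with the regular representation is the standard way to prove its strong ergodicity \cite{sch}. Related spectral gap arguments underlie \cite{ci}; see also \cite{bhi} for Bernoulli extensions of equivalence relations. What we have not found elsewhere is the inequality of Proposition~\ref{variance} and the resulting proof of indistinguishability.

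\medskip
Section~\ref{oe} recalls the definitions from orbit equivalence. Section~\ref{perco} contains the percolation background. The three theorems are proved in Section~\ref{main}.

\subsubsection*{Terminology}

All sets and maps are Borel. A function of several variables on which a group acts is \emph{invariant} if it is so under the diagonal action. Limits are taken as $n\to\infty$ unless otherwise stated.

\section{Orbit equivalence theory}\label{oe}

Let $\G\acts(X,\Pp)$ be a measure-preserving action of a countable group on a standard probability space. We do not assume it to be free.

\begin{defi}
The action is \emph{strongly ergodic} if $\Pp[A_n]\,\Pp[X\setminus A_n]\to0$ whenever $\Pp[A_n\triangle\gamma A_n]\to0$ for every $\gamma\in\G$.
\end{defi}

Constant sequences show that such an action is ergodic.

\begin{defi}
Let $R$ be an equivalence relation on a set $Y\subset X$ of positive measure, with classes contained in $\G$-orbits. Let $[R]$ be the group of automorphisms $\phi$ of $Y$ such that $\phi(x)\,R\,x$ for all $x$. Subsets $B_n$ of $Y$ are \emph{asymptotically $R$-invariant} if $\Pp[B_n\triangle\phi^{-1}(B_n)]\to0$ for every $\phi\in[R]$. The relation is \emph{strongly ergodic} if this forces $\Pp[B_n]\,\Pp[Y\setminus B_n]\to0$.
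\end{defi}

\section{Percolation}\label{perco}

\subsection{Clusters and properties}

\textsc{From now on, $\G$ is infinite and finitely generated.} Fix a Cayley graph $(V,E)$ with $V=\G$, on which $\G$ acts from the left. Write $\rho$ for the identity element, $D$ for the degree and $d$ for the distance. Multiple edges, if any, are counted with multiplicity. We fix an enumeration of $V$ starting with $\rho$; the word ``first'' refers to it.

A \emph{configuration} is a set $\omega\subset E$ of \emph{open} edges, and its \emph{clusters} are the components of $(V,\omega)$. We write $u\lr v$ if $u$ and $v$ share a cluster, and $V_\infty$ for the union of the infinite clusters.

A \emph{generalized percolation} \cite{gdir} is an action $\G\acts(X,\Pp)$ as above together with an equivariant map $x\mapsto\omega(x)\subset E$. The basic example is \emph{Bernoulli percolation} $\Pp_p$, for $0<p<1$: here $x=\omega$, and edges are open independently with probability $p$. This action is ergodic.

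The \emph{cluster relation} $R_{cl}$ declares $x$ equivalent to $v^{-1}x$ whenever $\rho\lr v$ in $\omega(x)$. The \emph{infinite locus} $X_\infty:=\{\rho\in V_\infty\}$ is a union of classes, and $R$ denotes the restriction of $R_{cl}$ to it.

A \emph{property} is an invariant function $f:X\times V\to\{0,1\}$. We usually write $f(v)$ for the random variable $f(\cdot,v)$. Properties correspond to subsets $B$ of $X$ through
\[
f(x,v)=\one_B(v^{-1}x).
\]
A \emph{cluster property} is a property that is constant on each cluster. The \emph{Indistinguishability Property} holds if every cluster property is almost surely constant on $V_\infty$.

\begin{defi}[\cite{m}]
A \emph{rerooting} is an equivariant map $\alpha:X\times V\to V$ such that $\alpha(x,v)\lr v$ in $\omega(x)$. A sequence of properties $(f_n)$ is an \emph{asymptotic cluster property} if
\[
\Pp[f_n(x,v)\neq f_n(x,\alpha(x,v))]\to0
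\]
for every rerooting $\alpha$ and every $v$. The \emph{Strong Indistinguishability Property} holds if, for every such sequence and every finite $F\subset V$, the probability that $f_n$ is constant on $F\cap V_\infty$ tends to $1$.
\end{defi}

\subsection{Trifurcations and mass transport}

A vertex is a \emph{trifurcation} of $\omega$ if deleting it from its cluster leaves at least three infinite components. Let $T(\omega)$ be the set of trifurcations.

\begin{lem}[Burton--Keane]\label{bk}
\begin{enumerate}
\item[(a)] If $\Pp_p$ produces infinitely many infinite clusters, then $T(\omega)\neq\emptyset$ almost surely.
\item[(b)] For every $\omega$ and every finite $K\subset V$, at least $|T(\omega)\cap K|$ open edges have exactly one endpoint in $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) With positive probability, a large ball is adjacent to three infinite components of the configuration outside it. Given that outside configuration, with positive probability the open edges touching the ball are exactly a spanning tree of the ball and one edge to each of the three components. The ball then contains a trifurcation. Conclude by ergodicity.

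(b) Consider the finite graph of open edges touching $K$, and give each edge leaving $K$ its own outer endpoint, called a terminal. Take a spanning tree of each component and repeatedly erase the leaves that are not terminals. A trifurcation in $K$ is connected to three terminals which it separates from one another, so it has degree at least $3$ in the remaining forest. A finite forest has at least as many leaves as vertices of degree at least $3$.
\end{proof}

A \emph{transport} is an invariant function $m:X\times V\times V\to[0,\infty)$. We view $m(v,w)$ as the mass sent by $v$ to $w$. Summing $\Ee\, m(\rho,w)=\Ee\, m(w^{-1},\rho)$ over $w$ gives the \emph{Mass Transport Principle}: the expected masses sent and received by $\rho$ are equal.

\begin{lem}\label{transport}
For any generalized percolation and any transport with $\sum_w m(\rho,w)\leq1$,
\[
\Ee\Big[\one_{\rho\in T(\omega)}\sum_w m(\rho,w)\Big]\leq
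\Ee\sum_{v:\{\rho,v\}\in\omega}\ \sum_w|m(\rho,w)-m(v,w)|.
\]
\end{lem}

\begin{proof}
By mass transport, $\sum_u m(u,\rho)$ is almost surely finite. So the sets $K_t:=\{u:m(u,\rho)>t\}$ are finite for $t>0$. Apply Lemma~\ref{bk}(b) to $K_t$ and integrate over $t$:
\[
\sum_u\one_{u\in T(\omega)}\,m(u,\rho)\leq\sum_u\ \sum_{v:\{u,v\}\in\omega}|m(u,\rho)-m(v,\rho)|.
\]
Each side is the mass received by $\rho$ under some transport. Take expectations and replace mass received by mass sent.
\end{proof}

\subsection{Sprinkling}\label{sprinkling}

For $0<q<p<1$, set $r:=(p-q)/(1-q)$. Let $\xi$ and $\eta$ be independent with laws $\Pp_q$ and $\Pp_r$. Then $\omega:=\xi\cup\eta$ has law $\Pp_p$, and each edge lies in $\omega\setminus\xi$ with probability $p-q$. The symbols $\lr$ and $V_\infty$ still refer to $\omega$.

\begin{lem}[H\"aggstr\"om--Peres]\label{hp}
Let $W\subset V$ be an equivariant function of $\xi$ that is almost surely non-empty. Then almost surely every infinite cluster of $\omega$ meets $W$.
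\end{lem}

\begin{proof}
Set $\delta(v):=d(v,W)$. Let each vertex share a unit mass equally among the minimizers of $\delta$ in its $\omega$-cluster, if there are finitely many of them. In an infinite cluster they would receive infinite mass. Hence, almost surely, every infinite cluster has infinitely many minimizers.

Fix $k\geq1$. Reveal $\xi$, then reveal $\eta$ on the edges with both endpoints in $\{\delta\geq k\}$. This determines the components of $\omega$ restricted to $\{\delta\geq k\}$. If one of them has infinitely many vertices with $\delta=k$, then infinitely many unrevealed edges lead from it to $\{\delta=k-1\}$, and almost surely one of these is in $\eta$. Such a component is therefore not a whole cluster. So no infinite cluster has minimum $k$.
\end{proof}

\begin{prop}\label{hit}
If $\Pp_p$ produces infinitely many infinite clusters, one can choose $q$ so that almost surely every infinite cluster of $\omega$ contains a trifurcation of $\xi$.
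\end{prop}

\begin{proof}
By Lemma~\ref{bk}(a), $t:=\Pp[\rho\in T(\omega)]$ is positive. Choose $q$ with $2D(p-q)<t$. Suppose that all clusters of $\xi$ are almost surely finite. Apply Lemma~\ref{transport} to $\omega$, with $m(v,\cdot)$ the uniform probability on the $\xi$-cluster of $v$. On the right-hand side, an edge of $\xi$ contributes $0$ and an edge of $\omega\setminus\xi$ at most $2$. This gives $t\leq2D(p-q)$, a contradiction.

By ergodicity, $\xi$ thus has an infinite cluster almost surely. By Lemma~\ref{hp}, each infinite cluster of $\omega$ contains an infinite cluster of $\xi$, so $\xi$ has infinitely many. Lemma~\ref{bk}(a) now allows us to take $W=T(\xi)$ in Lemma~\ref{hp}.
\end{proof}

\section{Strong ergodicity and strong indistinguishability}\label{main}

\subsection{The dictionary}

\begin{nota}
Fix a sequence of properties $(f_n)$. For random vertices $U,U'$ and an event $A$, none of which depends on $n$, we write
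\[
U\approx U'\text{ on }A\qquad\text{if}\qquad\Pp[A\cap\{f_n(U)\neq f_n(U')\}]\to0.
\]
\end{nota}

This relation is transitive. If it holds on each of countably many events, it holds on their union, since finitely many of them cover the union up to arbitrarily small probability. We call this \emph{gluing}. In particular, by splitting according to the values of $U$ and $U'$, a statement about all pairs of fixed vertices extends to random vertices. For instance, if $u\approx v$ on $\{u\lr v\}$ for all $u,v$, then $U\approx U'$ on $\{U\lr U'\}$.

By a union bound, the conclusion of strong indistinguishability reads
\begin{equation}\label{si}
u\approx v\text{ on }\{u,v\in V_\infty\}\qquad\text{for all }u,v\in V.
\end{equation}
The next lemma, which gathers equivalences from \cite{m}, puts its hypothesis in the same form.

\begin{lem}\label{dico}
Let $f_n(x,v)=\one_{B_n}(v^{-1}x)$. The following are equivalent:
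\begin{enumerate}
\item[(i)] $(f_n)$ is an asymptotic cluster property;
\item[(ii)] $u\approx v$ on $\{u\lr v\}$ for all $u,v\in V$;
\item[(iii)] $(B_n)$ is asymptotically $R_{cl}$-invariant.
\end{enumerate}
\end{lem}

\begin{proof}
By gluing, (ii) implies (i). It also implies (iii), as each $\phi\in[R_{cl}]$ has the form $\phi(x)=U(x)^{-1}x$ with $U\lr\rho$.

For the converses, we may take $u=\rho$. Given (i), use the rerooting that sends $w$ to $wv$ if $w\lr wv$, and to $w$ otherwise. Given (iii), use involutions as in \cite{fm}. Let $(O_k)$ be a countable base of a Polish topology on $X$, and set
\[
Y_k:=\{x\in O_k: v^{-1}x\notin O_k\text{ and }\rho\lr v\}.
\]
The sets $Y_k$ and $v^{-1}Y_k$ are disjoint. Exchanging $x$ and $v^{-1}x$ for each $x\in Y_k$ defines an element of $[R_{cl}]$, so $\rho\approx v$ on $Y_k$. On the part of $\{\rho\lr v\}$ not covered by the $Y_k$, we have $v^{-1}x=x$ and hence $f_n(\rho)=f_n(v)$. Gluing gives (ii).
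\end{proof}

\subsection{The equivalence}

\begin{thm}\label{equiv}
Let a generalized percolation be given, with $\G\acts(X,\Pp)$ strongly ergodic and $\Pp[X_\infty]>0$. Then the Strong Indistinguishability Property is equivalent to the strong ergodicity of $R$.
\end{thm}

\begin{proof}
Elements of $[R_{cl}]$ restrict to elements of $[R]$, and elements of $[R]$ extend by the identity to elements of $[R_{cl}]$. By Lemma~\ref{dico}, the asymptotically $R$-invariant sequences are therefore exactly the sequences $X_\infty\cap\{f_n(\rho)=1\}$, where $(f_n)$ is an asymptotic cluster property.

Suppose that $R$ is strongly ergodic. For each such $(f_n)$, there are constants $c_n\in\{0,1\}$ with $\Pp[\rho\in V_\infty,\ f_n(\rho)\neq c_n]\to0$. By invariance the same holds at every vertex, and \eqref{si} follows.

Conversely, assume strong indistinguishability and let $B_n=X_\infty\cap\{f_n(\rho)=1\}$ be as above. By ergodicity, $V_\infty$ is almost surely non-empty. Let $U$ be its first vertex, and set $A_n:=\{f_n(U)=1\}$. For $\gamma\in\G$, we have
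\[
\gamma A_n=\{f_n(U')=1\},\qquad\text{where }U'(x):=\gamma\,U(\gamma^{-1}x)\in V_\infty(x).
\]
By \eqref{si} and gluing, $U\approx U'$ on $X$, that is, $\Pp[A_n\triangle\gamma A_n]\to0$. Since $U=\rho$ on $X_\infty$, we have $B_n=A_n\cap X_\infty$. Strong ergodicity of the action now gives
\[
\Pp[B_n]\,\Pp[X_\infty\setminus B_n]\leq\Pp[A_n]\,\Pp[X\setminus A_n]\to0.\qedhere
\]
\end{proof}

\subsection{The Bernoulli case}

We return to the coupling $\omega=\xi\cup\eta$ of Subsection~\ref{sprinkling}.

\begin{prop}\label{variance}
Every property $f$ of $\omega$ satisfies
\[
\Ee\big[\one_{\rho\in T(\xi)}\Var(f(\rho)\mid\xi)\big]\leq2\sum_{v:\{\rho,v\}\in E}\Pp[\rho\lr v,\ f(\rho)\neq f(v)]^{1/2}.
\]
\end{prop}

\begin{proof}
The functions
\[
\chi_S(\eta):=\prod_{e\in S}\frac{\one_{e\in\eta}-r}{\sqrt{r(1-r)}},\qquad S\subset E\text{ finite},
\]
form an orthonormal basis of $L^2(\Pp_r)$, which $\G$ permutes. For fixed $\xi$, let $c_v(S)$ be the coefficient of $\chi_S$ in the function $\eta\mapsto f(\xi\cup\eta,v)$. Let $V(S)$ be the set of endpoints of the edges of $S$. Define a transport, depending only on $\xi$, by
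\[
m(v,w):=\sum_{S:\,w\in V(S)}\frac{c_v(S)^2}{|V(S)|}.
\]
By Parseval's identity,
\[
\sum_w m(\rho,w)=\sum_{S\neq\emptyset}c_\rho(S)^2=\Var(f(\rho)\mid\xi)\leq1.
\]
By the Cauchy--Schwarz inequality and Parseval's identity again,
\begin{align*}
\sum_w|m(\rho,w)-m(v,w)|&\leq\sum_S|c_\rho(S)^2-c_v(S)^2|\\
&\leq\|c_\rho+c_v\|_2\,\|c_\rho-c_v\|_2\leq2\,\Pp[f(\rho)\neq f(v)\mid\xi]^{1/2}.
\end{align*}
When $\{\rho,v\}\in\xi$, we have $\rho\lr v$ for every $\eta$, so the last probability equals $\Pp[\rho\lr v,\ f(\rho)\neq f(v)\mid\xi]$. Apply Lemma~\ref{transport} to the percolation $\xi$, and then Jensen's inequality.
\end{proof}

\begin{thm}\label{bernoulli}
If $\Pp_p$ produces infinitely many infinite clusters, then it has the Strong Indistinguishability Property.
\end{thm}

\begin{proof}
Take $q$ as in Proposition~\ref{hit} and write $T:=T(\xi)$. Let $(f_n)$ be an asymptotic cluster property. Let $\bar f_n(v)$ be the more likely value of $f_n(v)$ given $\xi$, with ties resolved as $0$. As $\min(s,1-s)\leq2s(1-s)$ on $[0,1]$, Proposition~\ref{variance} and Lemma~\ref{dico}(ii) show that
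\[
\epsilon_n:=\Pp[v\in T,\ f_n(v)\neq\bar f_n(v)],
\]
which does not depend on $v$, tends to $0$.

Fix $u,v\in V$ and a geodesic between them. The event
\[
A_n:=\{u,v\in T,\ \bar f_n(u)\neq\bar f_n(v)\}
\]
depends only on $\xi$. Independently of it, the geodesic lies in $\eta$ with probability $r^{d(u,v)}$. Hence
\[
r^{d(u,v)}\,\Pp[A_n]\leq\Pp[A_n,\ u\lr v]\leq2\epsilon_n+\Pp[u\lr v,\ f_n(u)\neq f_n(v)]\to0.
\]
Since $\Pp[u,v\in T,\ f_n(u)\neq f_n(v)]\leq\Pp[A_n]+2\epsilon_n$, we obtain $u\approx v$ on $\{u,v\in T\}$, for all $u$ and $v$.

On $\{u,v\in V_\infty\}$, let $U$ and $U'$ be the first vertices of $T$ in the $\omega$-clusters of $u$ and $v$. They exist almost surely by Proposition~\ref{hit}. Gluing gives $u\approx U\approx U'\approx v$ on this event, which is \eqref{si}.
\end{proof}

\begin{rem}
For every other $p$, there is at most one infinite cluster \cite{ns}, and \eqref{si} follows at once from Lemma~\ref{dico}(ii). Taking $(f_n)$ constant recovers the Lyons--Schramm Theorem for Bernoulli percolation. The argument uses independence, and does not give their theorem for general insertion-tolerant percolations.
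\end{rem}

\subsection{An example separating the two notions}

We finish with the example of \cite{m}. Let $\G$ be the free group on $\{a,b\}$, with its standard Cayley graph, and let $(x_v)_{v\in\G}$ be independent uniform letters of $\{a,b\}$. The open edges join each vertex $v$ to its \emph{parent} $\sigma(v):=vx_v$. All clusters are infinite.

The majority property below is the one used in \cite{m}. The part we shorten is the proof of indistinguishability, where an average over cousins replaces a Markov chain built from a contour exploration. Related averages, and reductions to the ancestral line, appear in \cite{hn} for spanning forests and in \cite{bakh} for a wide class of coalescing models.

\begin{thm}\label{example}
This percolation has the Indistinguishability Property, but not the Strong Indistinguishability Property.
\end{thm}

\begin{proof}
Let $f_n(v)$ indicate that $a$ is the majority letter at $v,\sigma(v),\dots,\sigma^{2n}(v)$. These letters are independent and uniform. For $f_n$ to differ at $v$ and $\sigma(v)$, the $2n$ shared letters must be tied, which has probability $\binom{2n}{n}4^{-n}\to0$. Chaining along geodesics gives condition (ii) of Lemma~\ref{dico}. But $f_n(a)$ and $f_n(b)$ are independent fair bits, so \eqref{si} fails.

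Now let $f$ be a cluster property. Let $h:\G\to\mathbb Z$ be the morphism with $h(a)=h(b)=1$, and let $\mathcal H$ be generated by the $x_v$ with $h(v)\geq0$. We first show that $f(\rho)$ is almost surely equal to an $\mathcal H$-measurable variable.

The set of cousins $L_k:=\{v:\sigma^k(v)=\sigma^k(\rho)\}$ is finite, $\mathcal H$-measurable and contained in the cluster of $\rho$. Let each vertex send to its $k$th ancestor the inverse of its own number of cousins. By mass transport,
\[
\Ee[1/|L_k|]=\Pp[\rho\text{ has a descendant in generation }k].
\]
This tends to $0$ as $k\to\infty$, since the descendants of $\rho$ form a critical Galton--Watson tree with offspring law $\mathrm{Bin}(2,1/2)$.

Given $\epsilon>0$, choose a property $g$ such that $\Ee|f(\rho)-g(\rho)|\leq\epsilon$ and $g(v)$ depends only on the letters within some fixed distance $\ell$ of $v$. Let $g_k$ be the average of $g$ over $L_k$. As $f$ is constant on $L_k$, mass transport gives
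\[
\Ee|f(\rho)-g_k|\leq\Ee\Big[\frac1{|L_k|}\sum_{v\in L_k}|f(v)-g(v)|\Big]=\Ee|f(\rho)-g(\rho)|\leq\epsilon.
\]
Given $\mathcal H$, the variables $g(v)$ and $g(w)$ are independent when $d(v,w)>2\ell$. Hence $\Var(g_k\mid\mathcal H)\leq N/|L_k|$, where $N$ is the volume of a ball of radius $2\ell$. For large $k$, the variable $f(\rho)$ is therefore within $2\epsilon$ of $\Ee[g_k\mid\mathcal H]$ in $L^1$. This proves the claim.

Let $\mathcal K_k$ be generated by the $x_w$ with $h(w)<k$. By the claim and invariance, $f(v)$ is independent of $\mathcal K_k$ for each fixed $v$ with $h(v)=k$. The vertex $\sigma^k(\rho)$ is $\mathcal K_k$-measurable and satisfies $h(\sigma^k(\rho))=k$, so
\[
\Ee[f(\rho)\mid\mathcal K_k]=\Ee[f(\sigma^k(\rho))\mid\mathcal K_k]=\Ee f(\rho).
\]
Letting $k\to\infty$ shows that $f(\rho)$ is almost surely constant. By invariance, $f$ almost surely takes this value at every vertex.
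\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{bakh} F. Baccelli and A. Khezeli, Indistinguishability in one-or-two-ended forests on unimodular random graphs, arXiv:2603.19717.

\bibitem{blps1} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Group-invariant percolation on graphs, \emph{Geom. Funct. Anal.} 9 (1999), 29--66.

\bibitem{blps2} I. Benjamini, R. Lyons, Y. Peres and O. Schramm, Critical percolation on any nonamenable group has no infinite clusters, \emph{Ann. Probab.} 27 (1999), 1347--1356.

\bibitem{bhi} L. Bowen, D. Hoff and A. Ioana, von Neumann's problem and extensions of non-amenable equivalence relations, arXiv:1509.01723.

\bibitem{bk} R. M. Burton and M. Keane, Density and uniqueness in percolation, \emph{Comm. Math. Phys.} 121 (1989), 501--505.

\bibitem{ci} I. Chifan and A. Ioana, Ergodic subequivalence relations induced by a Bernoulli action, \emph{Geom. Funct. Anal.} 20 (2010), 53--67.

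\bibitem{cmp} E. Cs\'oka, P. Mester and G. Pete, Quantitative indistinguishability and sparse and dense clusters in factor of IID percolations, arXiv:2512.07740.

\bibitem{ept} D. El Alami, G. Pete and \'A. Tim\'ar, Indistinguishability for recurrent clusters, arXiv:2512.18435.

\bibitem{fm} J. Feldman and C. C. Moore, Ergodic equivalence relations, cohomology, and von Neumann algebras I, \emph{Trans. Amer. Math. Soc.} 234 (1977), 289--324.

\bibitem{gcost} D. Gaboriau, Co\^ut des relations d'\'equivalence et des groupes, \emph{Invent. Math.} 139 (2000), 41--98.

\bibitem{gdir} D. Gaboriau, Invariant percolation and harmonic Dirichlet functions, \emph{Geom. Funct. Anal.} 15 (2005), 1004--1051.

\bibitem{gl} D. Gaboriau and R. Lyons, A measurable-group-theoretic solution to von Neumann's problem, \emph{Invent. Math.} 177 (2009), 533--540.

\bibitem{hp} O. H\"aggstr\"om and Y. Peres, Monotonicity of uniqueness for percolation on Cayley graphs: all infinite clusters are born simultaneously, \emph{Probab. Theory Related Fields} 113 (1999), 273--285.

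\bibitem{hn} T. Hutchcroft and A. Nachmias, Indistinguishability of trees in uniform spanning forests, \emph{Probab. Theory Related Fields} 168 (2017), 113--152.

\bibitem{ls} R. Lyons and O. Schramm, Indistinguishability of percolation clusters, \emph{Ann. Probab.} 27 (1999), 1809--1836.

\bibitem{m} S. Martineau, Ergodicity and indistinguishability in percolation theory, \emph{Enseign. Math.} 61 (2015), 285--319; arXiv:1210.1548.

\bibitem{ns} C. M. Newman and L. S. Schulman, Infinite clusters in percolation models, \emph{J. Stat. Phys.} 26 (1981), 613--628.

\bibitem{sch} K. Schmidt, Amenability, Kazhdan's property T, strong ergodicity and invariant means for ergodic group-actions, \emph{Ergodic Theory Dynam. Systems} 1 (1981), 223--236.

\end{thebibliography}

\end{document}
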